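\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PW}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\hh}{\tfrac12}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\D}{\Delta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Lower bounds for mollified moments]{Bounding mollified moments of the zeta-function from below}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{abstract}
We prove unconditionally that, for fixed $c<1$ and large $\theta$, mollifiers of length $T^\theta$ cannot keep the mean square of $1-\zeta M$ below $c/\theta$ for all large $T$. The conjecturally optimal constant $1$ had been reached only under the Riemann hypothesis together with the pair correlation conjecture. The proof applies to $L$-functions of every degree.
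\end{abstract}

\maketitle

\section{Introduction}

By a mollifier of length $T^\theta$ we mean a Dirichlet polynomial
\begin{equation}\label{mollifier}
M(s)=\sum_{n\leq T^\theta}\frac{b_n}{n^s}, \qquad b_1=1, \quad |b_n|\leq T^{\log T}.
\end{equation}
The size condition covers the customary one, $b_n\ll n^{\ep}$. How well such a polynomial can invert the Riemann zeta-function on the critical line is measured by
\begin{equation}\label{defI}
\I(\theta,T)=\min_M \frac1T\int_T^{2T}\big|1-\zeta(\hh+it)M(\hh+it)\big|^2\dd t,
\end{equation}
which is a nonincreasing function of $\theta$. For Levinson's mollifier the mean value in \eqref{defI} tends to $1/\theta$ when $\theta<4/7$ (see \cite{Lev, Con}), and Farmer \cite{Far} conjectured that it does so for every $\theta$. In the other direction, Soundararajan showed that $1/\theta$ cannot be beaten when $\theta<1/2$ (see \cite{Rad}), and Radziwi{\l}{\l} \cite{Rad} obtained the lower bound $c/\theta$ for all $\theta$, with an unspecified absolute constant $c>0$. (Both results assume $b_n\ll n^\ep$.) Radziwi{\l}{\l} suggested that the right constant is $c=1$, and he confirmed this in the limit $\theta\to\infty$ under the Riemann hypothesis (RH) and Montgomery's pair correlation conjecture. Here we reach the constant $1$ with neither assumption.

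Very little about $\zeta(s)$ is needed. Throughout, $F(s)=\sum a_n n^{-s}$ is a Dirichlet series with $a_1=1$ that converges absolutely for $\re s>1$, and $(s-1)^lF(s)$ is entire of finite order for some integer $l\geq 0$. We assume that
\begin{equation}\label{FE}
\xi_F(s)=q^s\prod_{j=1}^J\Gamma(\lambda_js+\mu_j)\,F(s) \quad\text{satisfies}\quad \xi_F(s)=\omega\,\overline{\xi_F(1-\overline s)},
\end{equation}
where $q,\lambda_j>0$, $\mu_j\in\C$ and $|\omega|=1$. The degree is $d=2\sum\lambda_j>0$. The zeros $\beta+i\ga$ of $F$ with $\ga$ large lie in a fixed vertical strip and are symmetric about the critical line. The classical argument \cite[Theorem 9.4]{Tit} shows that the number of zeros of $\xi_F$ with $0<\ga\leq t$ is
\begin{equation}\label{RvM}
\frac{d}{2\pi}\,t\log t+c_F\,t+O(\log t).
\end{equation}
From now on $\I(\theta,T)$ is defined with $F$ in place of $\zeta$; the zeta-function itself has $d=1$. Let $p(T)\leq 1$ be the proportion of the zeros with $T<\ga\leq 2T$ that are simple and on the critical line. The logarithmic measure of a set $S\subset(0,\infty)$ is $\int_S \mathrm{d}x/x$.

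\begin{theorem}\label{thm:main}
We have
\begin{equation}\label{main}
\liminf_{\theta\to\infty}\Big(\theta\,\limsup_{T\to\infty}\,\I(\theta,T)\Big)\geq d\Big(2-\liminf_{T\to\infty}p(T)\Big)\geq d.
\end{equation}
More precisely, for each $\ep>0$ there is a constant $C(\ep)$ with the following property. If $\Theta>d$ and $T\geq T_0(F,\ep,\Theta)$, then
\begin{equation}\label{main2}
\I(\theta,T)\geq \frac{d\,(2-p(T)-\ep)}{\theta}
\end{equation}
for all $\theta\in[d,\Theta]$ outside a set of logarithmic measure at most $C(\ep)$.
\end{theorem}

Note that $C(\ep)$ depends on neither $T$ nor $\Theta$. For $\zeta(s)$ the final constant in \eqref{main} is best possible unless Farmer's conjecture is false. Moreover, any mollifiers that attain it force almost all zeros to be simple and on the critical line. The next result has no exceptional set and applies to every length.

\begin{theorem}\label{thm:dyadic}
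For every $\theta>0$ we have
\begin{equation}\label{dyadic}
\liminf_{T\to\infty}\int_\theta^{2\theta+d}\I(u,T)\dd u\geq d\log 2=\int_\theta^{2\theta+d}\frac{d}{u+d}\dd u.
\end{equation}
In particular
\begin{equation}\label{pointwise}
\liminf_{T\to\infty}\,\I(\theta,T)\geq \frac{d\log 2}{\theta+d}.
\end{equation}
\end{theorem}

The unconditional bound in \cite{Rad} rests on Selberg's theorem that a positive proportion of the zeros lie on the critical line. For a general $F$ we know of no earlier bound of the shape \eqref{pointwise}.

We should say what is not proved. The exceptional set in Theorem \ref{thm:main} may move with $T$, so we do not obtain \eqref{main} with $\liminf_T$ in place of $\limsup_T$. Nor do we claim the bound $d/\theta$ for a fixed $\theta$. For the lower limit in $T$ our unconditional constant is the $\log 2=0.693\ldots$ of \eqref{pointwise}, and RH improves it.

\begin{theorem}\label{thm:RH}
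Assume RH and let $F=\zeta$. Then
$$
\liminf_{\theta\to\infty}\Big(\theta\,\liminf_{T\to\infty}\,\I(\theta,T)\Big)\geq \frac{2+\log 2}{3}=0.897\ldots.
$$
\end{theorem}

Under RH alone, and with a further restriction on the $b_n$, Radziwi{\l}{\l} \cite{Rad} bounds the mean value in \eqref{defI} from below in terms of an integral of Montgomery's form factor. The upper bound $1.3208$ of Carneiro, Milinovich and Ramos \cite{CMR} for its long averages then gives the constant $0.757\ldots$.

\smallskip

As in \cite{Rad}, we start from the fact that $1-FM$ is essentially bandlimited and equals $1$ at each zero of $F$. The same observation underlies the lower bounds of B\'aez-Duarte, Balazard, Landreau and Saias \cite{BBLS} and of Burnol \cite{Bur} in the Nyman--Beurling problem, and the weight $k^2$ that we attach to a zero of multiplicity $k$ is due to Burnol. The difficulty here is that the spacing and the horizontal position of the zeros are unknown. We therefore keep all the zeros and study the least norm of a bandlimited function that equals $1$ on them. As in the theories of Szeg\H{o} and Krein, the square of this norm is the logarithmic derivative of a Gram determinant. The functional equation makes translation volume-preserving, and Minkowski's determinant inequality then gives Theorem \ref{thm:dyadic}. Theorem \ref{thm:main} requires a different argument: at all but boundedly many scales, the zeros split into tight and well separated clusters.

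\section{Lemmata}

For $\D>0$ let $\PW_\D$ be the space of entire functions
\begin{equation}\label{PW}
g(z)=\int_0^\D h(u)e^{-izu}\dd u, \qquad h\in L^2(0,\D).
\end{equation}
We write $\|g\|$ for the norm in $L^2(\R)$, so that $\|g\|^2=2\pi\int|h|^2$.

Let $Z=\{z_1,\ldots,z_N\}$ be a nonempty finite multiset in $\C$. Points are always counted with multiplicity, and a holomorphic function \emph{vanishes on} $Z$ if it is divisible by $\prod(z-z_j)$. We call $Z$ \emph{symmetric} if it is invariant under complex conjugation. Let $V_Z$ be the $N$-dimensional space of solutions of $\prod_j\big(\frac{\mathrm d}{\mathrm du}+iz_j\big)f=0$. It is spanned by the functions $u^le^{-izu}$, with $z\in Z$ and $l$ less than the multiplicity of $z$. Put
\begin{equation}\label{kappa}
\ka_Z(\D)=\max_{0\neq f\in V_Z}\frac{|f(0)|^2}{\int_0^\D|f(u)|^2\dd u}>0.
\end{equation}

\begin{lemma}[Extremal problem]\label{lem:basic}
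The following hold.
\begin{enumerate}
\item $2\pi\ka_Z(\D)$ is the minimum of $\|g\|^2$ over all $g\in\PW_\D$ such that $1-g$ vanishes on $Z$.
\item $\ka_Z(\D)$ is nonincreasing in $\D$, continuous in $(z_1,\ldots,z_N)$ and invariant under real translations of $Z$. Also $\D\,\ka_Z(\D)=\ka_{\D Z}(1)$.
\item If $Z$ is a real point of multiplicity $k$, then $\ka_Z(1)=k^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g$ as in \eqref{PW}, the function $1-g$ vanishes on $Z$ exactly when $\int_0^\D hf=f(0)$ for all $f\in V_Z$. The least norm of such an $h$ is the norm of the functional $f\mapsto f(0)$ on $V_Z\subset L^2(0,\D)$, which gives (1). The basis of $V_Z$ determined by $f_l^{(j)}(0)=\delta_{jl}$, $0\leq j,l<N$, depends continuously on the $z_j$, and hence so does $\ka_Z(\D)$. The rest of (2) is immediate from \eqref{kappa}. In (3) we may take the point to be $0$, so that $V_Z$ consists of the polynomials of degree less than $k$. The orthonormal Legendre polynomials of $[0,1]$ then give $\ka_Z(1)=\sum_{l<k}(2l+1)=k^2$.
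\end{proof}

\begin{lemma}[Doubling]\label{lem:doubling}
If $Z$ is symmetric and has $N$ points, then for every $\D>0$
$$
\D\,\ka_Z(\D)\geq\int_\D^{2\D}\ka_Z(x)\dd x\geq N\log 2.
$$
\end{lemma}

\begin{proof}
The first inequality follows from monotonicity. Let $v(u)$ be a column vector whose entries form a basis of $V_Z$, and consider the positive definite matrix $G(x)=\int_0^x v(u)v(u)^*\dd u$. Since $Z$ is symmetric, the map $f(u)\mapsto\overline{f(x-u)}$ preserves $V_Z$. Therefore
$$
\frac{\mathrm d}{\mathrm dx}\log\det G(x)=v(x)^*G(x)^{-1}v(x)=\max_{0\neq f\in V_Z}\frac{|f(x)|^2}{\int_0^x|f|^2}=\ka_Z(x).
$$
Translation by $\D$ acts on $V_Z$ with eigenvalues $e^{-iz_j\D}$. Thus $v(u+\D)=Uv(u)$ for a matrix $U$, and $|\det U|=1$ because $\sum z_j$ is real. We have
$$
G(2\D)=G(\D)+UG(\D)U^*.
$$
Minkowski's inequality \cite[Section 7.8]{HJ} states that $\det(A+B)^{1/N}\geq(\det A)^{1/N}+(\det B)^{1/N}$ for positive definite matrices of order $N$. Hence $\det G(2\D)\geq 2^N\det G(\D)$, and we take logarithms.
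\end{proof}

\begin{lemma}[Distant clusters]\label{lem:clusters}
Given $m\geq1$, $r>0$ and $0<\eta<1$, there is $K=K(m,r,\eta)$ with the following property. Let $x_j$ be real numbers at mutual distance at least $K$, and let $Z_j\subset Z$ be a nonempty multiset of at most $m$ points in the disc $|z-x_j|\leq r$. Then
$$
\ka_Z(1)\geq(1-\eta)\sum_j\ka_{Z_j}(1).
$$
\end{lemma}

\begin{proof}
Let $w_\tau(z)=\sin(\tau z)/(\tau z)$. We claim that for some $\tau=\tau(m,r,\eta)>0$ we have
\begin{equation}\label{local}
\|gw_\tau\|^2\geq 2\pi(1-\eta/2)\,\ka_S(1)
\end{equation}
whenever $S$ is a nonempty multiset of at most $m$ points in $|z|\leq r$, $g\in\PW_1$, and $1-g$ vanishes on $S$.

Otherwise there are counterexamples $(\tau_n,S_n,g_n)$ with $\tau_n\to0$. We may assume that the $S_n$ have the same size and converge to some $S$, so that $\ka_{S_n}(1)\to\ka_S(1)$. Write $g_nw_{\tau_n}(z)=\int h_n(u)e^{-izu}\dd u$, with $h_n$ supported in $[-\tau_n,1+\tau_n]$. The $h_n$ are bounded in $L^2$, so a subsequence converges weakly. Along it, $g_nw_{\tau_n}$ converges locally uniformly to some $g_*\in\PW_1$ with $\|g_*\|^2\leq2\pi(1-\eta/2)\ka_S(1)$. But $1-g_*$ is the locally uniform limit of $w_{\tau_n}(1-g_n)$, so it vanishes on $S$. This contradicts Lemma \ref{lem:basic}(1) and proves the claim.

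Now take $g$ extremal for $Z$, and add the inequalities \eqref{local} translated to the points $x_j$. Since $\sum_jw_\tau(t-x_j)^2\leq1+O((\tau K)^{-2})$ for real $t$, the lemma follows when $K$ is large.
\end{proof}

\subsection{From mollifiers to bandlimited functions}
For large $T$ we set $L=\log T$, $H=\sqrt T$ and
$$
Z_T=\big\{z:\ F(\hh+iz)=0,\quad T+3H<\re z\leq 2T-3H\big\},
$$
with multiplicities. This multiset is symmetric by \eqref{FE}. Let $N$ be its size, and let $N_s$ be the number of its simple real points. By \eqref{RvM},
\begin{equation}\label{count}
2\pi N=(d+o(1))\,TL \quad\text{and}\quad N_s=(p(T)+o(1))N.
\end{equation}
Nothing prevents the points of $Z_T$ from being extremely close to each other, so we must turn approximate interpolation on $Z_T$ into exact interpolation. Implied constants in this subsection may depend on $F$, $\ep$ and $\Theta$.

\begin{lemma}[Correction]\label{lem:correction}
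Fix $\ep>0$. There is $B=B(F)\geq1$ such that the following holds for large $T$. If $E$ is holomorphic near the rectangle
$$
\RR=\{T+2H\leq\re z\leq2T-2H,\quad |\im z|\leq2B\},
$$
then there is $g\in\PW_{(d+\ep)L}$ such that $E-g$ vanishes on $Z_T$ and $\|g\|\leq e^{O(L^2)}\max_{\RR}|E|$.
\end{lemma}

\begin{proof}
Put $\D_0=(d+\ep)L$ and $\delta=2\pi/\D_0$. Order the points $z_j$ of $Z_T$ by their real parts $\ga_j$. For $i\leq j$, formula \eqref{RvM} gives $2\pi(j-i)\leq(dL+O(1))(\ga_j-\ga_i)+O(L)$, and so
$$
\delta(j-i)\leq\ga_j-\ga_i+O_F(1).
$$
Let $x_j$ be the least point of $\delta\Z$ with $x_j\geq\ga_j$ and, if $j>1$, with $x_j>x_{j-1}$. For each $j$ there is $i\leq j$ such that $x_i<\ga_i+\delta$ and $x_j=x_i+\delta(j-i)$. Hence $x_j-\ga_j=O_F(1)$, and we can choose $B\geq 1$ so that $|z_j-x_j|\leq B$ for all $j$. The $x_j$ are distinct, so the function
$$
\Phi(z)=\big(1-e^{-i\D_0z}\big)\prod_{j=1}^N\frac{z-z_j}{z-x_j}
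$$
is entire and vanishes on $Z_T$.

Let $\mathcal C\subset\RR$ be the boundary of a rectangle $\{a\leq\re z\leq b,\ |\im z|\leq2B\}$, where $a,b\in\delta(\Z+\hh)$ and both $x_1-a$ and $b-x_N$ lie in $[2B,2B+1]$. On $\mathcal C$ and outside it we have $|z-x_j|\geq2B$. A unit interval contains $O(L)$ of the $x_j$, so for such $z$
$$
\bigg|\log\prod_j\Big|\frac{z-z_j}{z-x_j}\Big|\bigg|\leq\sum_j\frac{2B}{|z-x_j|}\ll L^2.
$$
Also $|1-e^{-i\D_0z}|\geq\hh$ on $\mathcal C$, the exponential being negative on the vertical sides. Thus $|\Phi|\geq e^{-O(L^2)}$ on $\mathcal C$. By the maximum principle, $|\Phi|\leq e^{O(L^2)}$ in the whole strip $|\im z|\leq2B+1$. Define
$$
g(z)=\frac1{2\pi i}\oint_{\mathcal C}\frac{E(w)}{\Phi(w)}\,\frac{\Phi(w)-\Phi(z)}{w-z}\dd w.
$$
Inside $\mathcal C$, Cauchy's formula shows that $E-g$ is $\Phi$ times a holomorphic function, so it vanishes on $Z_T$. For fixed $w\in\mathcal C$ the second quotient is an entire function of $z$, bounded by a constant multiple of $1+e^{\D_0\im z}$. On the real line it is at most $e^{O(L^2)}/(1+|z-w|)$ in modulus. By the Paley--Wiener theorem it belongs to $\PW_{\D_0}$, with norm at most $e^{O(L^2)}$. Since $\mathcal C$ has length $O(T)$, the lemma follows.
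\end{proof}

\begin{lemma}[Transfer]\label{lem:transfer}
Fix $\ep,\Theta>0$. For large $T$ and all $0\leq\theta\leq\Theta$ we have
$$
2\pi\,\ka_{Z_T}\big((\theta+d+\ep)L\big)\leq T\,\I(\theta,T)+1.
$$
\end{lemma}

\begin{proof}
Let $r=2\lceil L^4\rceil$ and
$$
k(z)=\bigg(\frac{\sin(z/2r)}{z/2r}\bigg)^r=\int e^{-izu}\dd\nu(u),
$$
where $\nu$ is a probability measure on $[-\hh,\hh]$ with bounded density. Then $k\geq0$ on $\R$, $\int_\R k\geq1$, and
\begin{equation}\label{kbound}
|k(z)|\leq e^{|\im z|/2}\min\big\{1,(2r/|z|)^r\big\}.
\end{equation}

We first replace $F$ by a Dirichlet polynomial. Let $X=T^{d+\ep/2}$, and let $|\re s-\hh|\leq2B$ and $T\leq\im s\leq2T$. Put
$$
D(s)=\frac1{2\pi i}\int_{\re w=2B+2}F(s+w)X^wk(iw)\frac{\mathrm dw}{w}=\sum_n\frac{a_n}{n^s}\,\nu\big(\{u>\log(n/X)\}\big).
$$
This sum has first coefficient $1$ and is supported on $n\leq\sqrt e\,X$. We move the contour to $\re w=-R$, where $R=L^3$.

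For $h>0$ and $\re(z+h)\geq2$, the recurrence for $\Gamma$ and Stirling's formula give $|\Gamma(z+h)/\Gamma(z)|\ll(|z|+h+1)^{h+1}$. Applying this in \eqref{FE} with $z=\lambda_js'+\mu_j$ and $h=\lambda_j(1-2\re s')$, we find a constant $A=A(F)$ such that
$$
|F(s')|\leq(A|s'|)^{d|\re s'|+A} \quad\text{for}\quad \re s'\leq-A.
$$
As $r$ is much larger than $dR$, this bound, the Phragm\'en--Lindel\"of principle and \eqref{kbound} justify the shift. The integral over the new line is at most
$$
e^{O(R)}X^{-R}\,T^{dR}\int_{\re w=-R}\Big(1+\frac{|w|}T\Big)^{dR+O(1)}\min\Big\{1,\Big(\frac{2r}{|w|}\Big)^r\Big\}\frac{|\mathrm dw|}{|w|}\leq e^{O(R)}\,T^{-\ep R/2},
$$
as one sees by splitting at $|w|=T$. The pole at $w=0$ contributes $F(s)$. The possible pole at $w=1-s$ contributes at most $T^{O(1)}(4r/T)^r$. Consequently
\begin{equation}\label{approx}
D(s)=F(s)+O\big(e^{-L^3}\big).
\end{equation}

Next we localize, using the function
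$$
W(z)=\bigg(\int_\R k\bigg)^{-1}\int_{T+H}^{2T-H}k(z-x)\dd x.
$$
It lies in $L^2(\R)$, has frequencies in $[-\hh,\hh]$, and satisfies $0\leq W\leq1$ on $\R$. By Cauchy's theorem $\int_\R k(z-x)\dd x=\int_\R k$ for all complex $z$. So \eqref{kbound} gives
\begin{equation}\label{window}
\max_{\RR}|1-W|\ll e^{-L^3} \quad\text{and}\quad \int_{\R\setminus[T,2T]}W^2\ll e^{-L^3}.
\end{equation}

Let $M$ attain the minimum $\I(\theta,T)$. Below, $D$, $F$ and $M$ are evaluated at $\hh+iz$. Both $D$ and $M$ are at most $e^{O(L^2)}$ in modulus for $|\im z|\leq2B$. Set
$$
g_0=W\cdot(1-DM).
$$
The factor $1-DM$ is a linear combination of the functions $e^{-iz\log n}$ with $2\leq n\leq\sqrt e\,XT^\theta$. Since $\log2>\hh$, we have $g_0\in\PW_\D$ with $\D=(\theta+d+\ep)L$. From \eqref{approx} and \eqref{window},
$$
\|g_0\|^2\leq T\,\I(\theta,T)+O\big(e^{-L^3/2}\big)\leq e^{O(L^2)}.
$$
Moreover $1-g_0=WFM+E$, where $E=1-W+W(D-F)M$ is $O(e^{-L^3/2})$ on $\RR$. Lemma \ref{lem:correction} provides $g_1\in\PW_\D$ such that $E-g_1$ vanishes on $Z_T$ and $\|g_1\|\ll e^{-L^3/3}$. Then $1-g_0-g_1$ vanishes on $Z_T$, and $\|g_0+g_1\|^2\leq T\,\I(\theta,T)+1$ for large $T$. We conclude by Lemma \ref{lem:basic}(1).
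\end{proof}

\section{Proof of Theorem \ref{thm:dyadic}}

Fix $\ep>0$ and apply Lemma \ref{lem:doubling} to $Z_T$ with $\D=(\theta+d+\ep)L$. After the substitution $x=(u+d+\ep)L$, Lemma \ref{lem:transfer} gives
$$
2\pi N\log2\leq L\int_\theta^{2\theta+d+\ep}\big(T\,\I(u,T)+1\big)\dd u.
$$
Using \eqref{count} and the monotonicity of $\I(u,T)$ in $u$, we obtain
$$
d\log2+o(1)\leq\int_\theta^{2\theta+d+\ep}\I(u,T)\dd u\leq\Big(1+\frac{\ep}{\theta+d}\Big)\int_\theta^{2\theta+d}\I(u,T)\dd u.
$$
Letting $T\to\infty$ and then $\ep\to0$ proves \eqref{dyadic}. The last integral is at most $(\theta+d)\,\I(\theta,T)$, which gives \eqref{pointwise}. \qed

\section{Proof of Theorem \ref{thm:main}}

We begin by showing that if $\ka_Z(1)$ is of the expected order, then few points of $Z$ are far from the real line or in large clusters.

\begin{lemma}[Tightness]\label{lem:tight}
For each $0<\eta<1$ there are $Y\geq 1$ and an integer $m\geq1$ with the following property. Let $Z$ be symmetric with $N$ points, and suppose that $\ka_Z(1)\leq2N$. Then all but at most $\eta N$ of the points $z\in Z$ satisfy $|\im z|\leq Y$ and have at most $m$ points of $Z$ within distance $1$.
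\end{lemma}

\begin{proof}
Let $g\in\PW_1$ be extremal, so that $\|g\|^2\leq4\pi N$. Put $Q=1-g$ and
$$
\Psi=\hh\big(|Q|^2-1\big)-\log|Q|\geq0.
$$
Then $\log|Q|+\re g=\hh|g|^2-\Psi$. The function $Q$ is bounded in the lower half-plane and vanishes on $Z$. For $y>0$, the Poisson--Jensen inequality for $Q$ and the Poisson formula for $g$ give
\begin{align*}
\pi y\big(\log|Q(-iy)|+\re g(-iy)\big)&\leq\int_\R\frac{y^2}{t^2+y^2}\big(\hh|g(t)|^2-\Psi(t)\big)\dd t\\
&\quad+\pi y\sum_{z\in Z,\ \im z<0}\log\Big|\frac{z+iy}{\overline z+iy}\Big|.
\end{align*}
Let $y\to\infty$. By \eqref{PW} we have $g(-iy)=o(y^{-1/2})$, so the left-hand side, which is $O(y|g(-iy)|^2)$, tends to $0$. Each $z$ in the sum contributes $-2\pi|\im z|$ in the limit. Monotone convergence and the symmetry of $Z$ therefore yield
\begin{equation}\label{jensen}
\int_\R\Psi(t)\dd t+\pi\sum_{z\in Z}|\im z|\leq\hh\|g\|^2\leq2\pi N.
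\end{equation}
Taking $Y=4/\eta$, we see that at most $\eta N/2$ points have $|\im z|>Y$.

Put $r=Y+2$. For $x\in\Z$ let $k_x$ be the number of points of $Z$ in the disc $|z-x|\leq r$, and call $x$ \emph{crowded} if $k_x>m$. There are at most $3rN/m$ crowded integers. A point with $|\im z|\leq Y$ and more than $m$ points within distance $1$ lies in the disc of a crowded integer. It thus suffices to show that the sum of $k_x$ over crowded $x$ is at most $\eta N/2$.

Define $\rho$ by $(r+1)/(\rho-r)=e^{-16/\eta}$, and let $\mu_x=\max_{|z-x|\leq\rho}|g(z)|$. The sub-mean value inequality and the bound $\|g(\cdot+iy)\|\leq e^{|y|}\|g\|$ give $\sum_{x\in\Z}\mu_x^2\ll_\eta N$. Divide $Q$ by the linear factors belonging to these $k_x$ points, and apply the maximum principle in $|z-x|\leq\rho$. For $t\in[x,x+1]$ this gives $|Q(t)|\leq e^{-16k_x/\eta}(1+\mu_x)$, and hence
$$
\Psi(t)\geq\frac{16}{\eta}\,k_x-\mu_x-\frac12.
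$$
We integrate over $[x,x+1]$ and sum over crowded $x$. By \eqref{jensen} and the Cauchy--Schwarz inequality,
$$
\frac{16}{\eta}\sum_{x\text{ crowded}}k_x\leq2\pi N+O_\eta\big(N/\sqrt m\big).
$$
The right-hand side is at most $8N$ when $m$ is large in terms of $\eta$.
\end{proof}

\begin{proposition}[Typical scales]\label{prop:scales}
For each $0<\eta<1/8$ there is $C_1(\eta)$ with the following property. If $Z$ is symmetric with $N$ points, $N_s$ of which are simple and real, then
$$
\D\,\ka_Z(\D)\geq2N-N_s-8\eta N
$$
for all $\D>0$ outside a set of logarithmic measure at most $C_1(\eta)$.
\end{proposition}

\begin{proof}
Take $Y$ and $m$ from Lemma \ref{lem:tight}. By Lemma \ref{lem:basic} there is $0<r<1$ such that $\ka_S(1)\geq(1-\eta)k^2$ whenever $S$ consists of $k\leq m$ points within distance $2r$ of a real number. Let $K=\max\{K(m,2r,\eta),2Y\}$, in the notation of Lemma \ref{lem:clusters}.

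For $z\in Z$ let $0=\delta_1(z)\leq\delta_2(z)\leq\cdots$ be the distances from $z$ to the points of $Z$, with $\delta_i(z)=\infty$ for $i>N$. Call $z$ \emph{undecided} at the scale $\D$ if
$$
r<\D\,\delta_i(z)\leq K+1 \quad\text{for some}\quad 2\leq i\leq m+1.
$$
Each point is undecided on a set of scales of logarithmic measure at most $m\log\frac{K+1}r$. So, outside a set of scales of logarithmic measure at most
$$
C_1(\eta)=\frac m\eta\log\frac{K+1}r,
$$
no more than $\eta N$ points are undecided. Fix $\D$ outside this set. Replacing $Z$ by $\D Z$, we may suppose that $\D=1$. We may also suppose that $\ka_Z(1)\leq2N$, since otherwise there is nothing to prove.

Call $z$ \emph{good} if it is not undecided and has the two properties in Lemma \ref{lem:tight}. At least $(1-2\eta)N$ points are good. For a good point $z$, let $S(z)$ consist of the points of $Z$ within distance $r$ of $z$. This cluster has at most $m$ points, and so every other point of $Z$ is at distance more than $K+1$ from $z$. Since $|z-\overline z|\leq2Y\leq K$, we get $\overline z\in S(z)$. Thus $|\im z|\leq r/2$, and $S(z)$ lies within distance $2r$ of $\re z$.

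Let $z$ and $z'$ be good. If $|z-z'|\leq r$, then $S(z)=S(z')$, because $2r\leq K+1$. Otherwise $|z-z'|>K+1$, and so $|\re z-\re z'|>K$. Lemma \ref{lem:clusters} therefore applies to the distinct clusters. If their sizes are $k_j$, it gives
$$
\ka_Z(1)\geq(1-\eta)^2\sum_jk_j^2.
$$
A cluster of size $1$ is a simple real point, since it contains both $z$ and $\overline z$. For the others $k_j^2\geq2k_j$. As the clusters contain all good points, $\sum k_j^2\geq2(1-2\eta)N-N_s$, and the proposition follows.
\end{proof}

We now prove \eqref{main2}. We may assume $\ep<1/2$, and we put $\eta=\ep/6$. Apply Proposition \ref{prop:scales} to $Z_T$ with $\D=(\theta+2d)L$. For $\theta\geq d$ we have $\mathrm d\theta/\theta\leq3\,\mathrm d\D/\D$, so the exceptional values of $\theta\geq d$ have logarithmic measure at most $3C_1(\eta)$. For the remaining $\theta\leq\Theta$, Lemma \ref{lem:transfer} (with $d$ in the role of $\ep$) and \eqref{count} give, uniformly in $\theta$,
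$$
(\theta+2d)\,\I(\theta,T)\geq d\,\big(2-p(T)-8\eta\big)-o(1).
$$
If in addition $\theta\geq2d/\eta$, then $\theta/(\theta+2d)\geq1-\eta$. For large $T$ we then have $\theta\,\I(\theta,T)\geq d\,(2-p(T)-11\eta)$. This is \eqref{main2} with $2\ep$ in place of $\ep$, outside a set of logarithmic measure at most $3C_1(\eta)+\log(2/\eta)$. Since $\ep$ is arbitrary, \eqref{main2} is proved.

To deduce \eqref{main}, let $c=2-\liminf p(T)\in[1,2]$ and suppose that \eqref{main} fails. Then there are $\ep>0$ and numbers $\theta_j\geq d$, with $\theta_{j+1}>(1+\ep)\theta_j$, such that
$$
\limsup_{T\to\infty}\,\theta_j\,\I(\theta_j,T)<d\,(c-4\ep) \qquad (j=1,2,\ldots).
$$
Fix $n$ with $n\log(1+\ep)>C(\ep)$, and let $\Theta=(1+\ep)\theta_n$. Choose a large $T$ with $2-p(T)>c-\ep$. For $j\leq n$ and $\theta\in[\theta_j,(1+\ep)\theta_j]$, monotonicity gives
$$
\theta\,\I(\theta,T)<d\,(1+\ep)(c-4\ep)\leq d\,(c-2\ep)<d\,(2-p(T)-\ep).
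$$
So \eqref{main2} fails on a set of logarithmic measure greater than $C(\ep)$, a contradiction. \qed

\section{Proof of Theorem \ref{thm:RH}}

Under RH all points of $Z_T$ are real. Montgomery's theorem \cite{Mon} gives, uniformly for $\alpha$ in compact subsets of $(0,1)$,
$$
\sum_{0<\ga,\ga'\leq T}\bigg(\frac{\sin\frac\alpha2(\ga-\ga')\log T}{\frac\alpha2(\ga-\ga')\log T}\bigg)^2\frac4{4+(\ga-\ga')^2}=\Big(\frac1\alpha+\frac\alpha3+o(1)\Big)\frac{T\log T}{2\pi}.
$$
We use this at the heights $2T$ and $T$, adjusting $\alpha$ so that the kernel is the same, and subtract. All terms are nonnegative, and $\alpha$ may be taken close to $1$. Hence, given $0<\eta<1/4$, there is $\lambda>0$ such that for large $T$
\begin{equation}\label{pairs}
\#\big\{(i,j):\ z_i,z_j\in Z_T,\ |z_i-z_j|\leq\lambda/L\big\}\leq\big(\tfrac43+\eta\big)N\leq2N.
\end{equation}
The $N$ pairs with $i=j$ are included in this count.

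Let $m=\lceil1/\eta\rceil$, $r_0=1$ and $r_{l+1}=\max\{K(m,r_l,\eta),2r_l\}$ for $0\leq l<m$. Fix $\theta\geq r_m/\lambda$, and put $\D=(\theta+2)L$ and $Z=\D Z_T$. Then \eqref{pairs} bounds the number of pairs in $Z$ at distance at most $r_m$. This has three consequences.
\begin{enumerate}
\item At least $(\frac23-\eta)N$ points have no other point within distance $r_m$.
\item At most $2\eta N$ points have more than $m$ points within distance $r_m$.
\item For some $l<m$, at most $2\eta N$ points have a point at a distance in $(r_l,r_{l+1}]$.
\end{enumerate}
Fix such an $l$. To each point not counted in (2) or (3) attach the cluster of points within distance $r_l$ of it. As in the proof of Proposition \ref{prop:scales}, two such clusters either coincide or have centers more than $r_{l+1}$ apart. Each has at most $m$ points. Together they contain at least $(1-4\eta)N$ points, and every point in (1) is a cluster by itself.

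A cluster $S$ of $k$ real points has $\ka_S(1)\geq k\log2$ by Lemma \ref{lem:doubling}, and $\ka_S(1)=1$ if $k=1$. Lemma \ref{lem:clusters} now gives
\begin{align*}
\D\,\ka_{Z_T}(\D)=\ka_Z(1)&\geq(1-\eta)\Big((1-4\eta)\log2+\big(\tfrac23-\eta\big)(1-\log2)\Big)N\\
&=\Big(\frac{2+\log2}3-O(\eta)\Big)N.
\end{align*}
By Lemma \ref{lem:transfer} with $\ep=1$ and \eqref{count},
$$
(\theta+2)\liminf_{T\to\infty}\,\I(\theta,T)\geq\frac{2+\log2}3-O(\eta).
$$
It remains to let $\theta\to\infty$ and then $\eta\to0$. \qed

\end{document}
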